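\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\def\K{{\mathbb{K}}}
\def\F{{\mathbb{F}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\C{{\mathcal{C}}}
\def\P{{\mathcal{P}}}
\DeclareMathOperator{\Der}{Der}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\square$}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}

\title{MAT-free arrangements need not be flag-accurate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An arrangement built by the multiple addition theorem (MAT) has, for every $j$, a free restriction whose exponents are its $j$ smallest exponents. M\"ucksch, R\"ohrle and Tran conjectured that these restrictions can be taken along a flag. We disprove the conjecture with $25$ hyperplanes in $\mathbb{C}^5$. Five is the smallest possible rank, since the multiple restriction method of Abe and Terao always nests two consecutive restrictions. We also give graphic counterexamples over every field, and show that they can be arbitrarily far from flag-accurate. Finally, over an infinite field, accuracy is a combinatorial property if and only if Terao's conjecture holds.
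\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field, $V=\K^\ell$, and $S$ is the ring of polynomial functions on $V$. By an \textbf{arrangement} we mean a finite set $\A$ of linear hyperplanes $H=\ker\alpha_H$ of $V$. The derivations $\theta\in\Der S$ such that $\alpha_H$ divides $\theta(\alpha_H)$ for all $H\in\A$ form a graded module $D(\A)$. If this module has a basis, then $\A$ is \textbf{free}, and the polynomial degrees of a homogeneous basis are its \textbf{exponents}. We write $\exp(\A)=(d_1,\ldots,d_\ell)_\le$ when they are listed in increasing order. A \textbf{flat} is an intersection $X$ of members of $\A$, and the \textbf{restriction} to $X$ is $\A^X:=\{H\cap X\mid H\in\A,\ X\not\subset H\}$.

Repeated use of the multiple addition theorem (MAT) of \cite{ABCHT} leads to the following class, introduced by Cuntz and M\"ucksch.

\begin{define}[\cite{CM}]
Let $(\pi_1|\cdots|\pi_n)$ be an ordered partition of $\A$, and put $\A_k:=\pi_1\cup\cdots\cup\pi_k$. It is a \textbf{MAT-partition} if for every $k$
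\begin{itemize}
\item[(1)] the hyperplanes in $\pi_k$ are linearly independent,
\item[(2)] no member of $\A_{k-1}$ contains their intersection, and
\item[(3)] $|\A_{k-1}|-|(\A_{k-1}\cup\{H\})^H|=k-1$ for all $H\in\pi_k$.
\end{itemize}
The members of $\pi_k$ are said to have \textbf{level} $k$. An arrangement with a MAT-partition is called \textbf{MAT-free}.
\label{defMAT}
\end{define}

\begin{theorem}[\cite{ABCHT}, Theorem 3.1; \cite{CM}, Lemma 3.8]
A MAT-free arrangement is free, and for each $k\ge1$ exactly $|\pi_k|$ of its exponents are at least $k$.
\label{MAT}
\end{theorem}

Weyl arrangements and their ideal subarrangements are MAT-free, the level being the height of a root \cite{ABCHT}. A graphic arrangement is MAT-free if and only if the graph is strongly chordal \cite{TT}.

Abe and Terao \cite{AT} observed that a MAT-step also produces free restrictions. The new module has a basis in which each added hyperplane divides one member, and restricting to such hyperplanes erases exactly those members. For a free arrangement with $\exp(\A)=(d_1,\ldots,d_\ell)_\le$, call a $j$-dimensional flat $X$ \textbf{accurate} if $\A^X$ is free with exponents $(d_1,\ldots,d_j)$. The arrangement is \textbf{accurate} if it has an accurate flat of every dimension $1\le j\le \ell$. It is \textbf{flag-accurate} if these can be chosen to form a flag $X_1\subset\cdots\subset X_\ell=V$. M\"ucksch and R\"ohrle \cite{MR} proved that every MAT-free arrangement is accurate.

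M\"ucksch, R\"ohrle and Tran \cite{MRT} conjectured that every MAT-free arrangement is flag-accurate. See the abstract and Problem 1.12 there; their Problem 1.13 asks for the stronger property of ind-flag-accuracy. They confirmed flag-accuracy for Coxeter arrangements, for ideal arrangements of rank at most eight, for trivially perfect graphs, and for MAT-free arrangements of rank at most four. They also found accurate arrangements that are not flag-accurate, but no MAT-free one. Our first result answers both problems in the negative.

\begin{theorem}
Assume that $\K$ has characteristic different from two and contains an element $i$ with $i^2=-1$. Let $\A$ be the arrangement in $\K^5$ defined by
\begin{align*}
&z\cdot x(x^4-z^4)\cdot y(y^4-z^4)(y-x)(y^2+x^2)\\
&\qquad\cdot w(w^4-z^4)(w-x)(w-y)\cdot(u^2-z^2)(u-x)(u-y).
\end{align*}
Then $\A$ is MAT-free with $\exp(\A)=(1,4,5,7,8)$, and no accurate flat of dimension two lies in an accurate flat of dimension four. In particular, $\A$ is not flag-accurate. If $\K$ is infinite, then there are irreducible MAT-free arrangements with the same property in every rank $\ell\ge5$.
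\label{five}
\end{theorem}

The conjecture fails for graphs too, hence over every field. To measure by how much, say that an accurate flat $X$ has \textbf{degree} $m$ if $\exp(\A^X)$ consists of all exponents of $\A$ that are at most $m$, counted with multiplicity. A flag of accurate flats contains a flat of each degree $m\ge1$.

\begin{theorem}
Let $\K$ be any field.
\begin{itemize}
\item[(1)] There is a strongly chordal graph on $28$ vertices whose arrangement is MAT-free and not flag-accurate.
\item[(2)] For every $N\ge7$ there is a strongly chordal graph whose arrangement is MAT-free, has $1,\ldots,N$ among its exponents, and has the following property. If $X\subset X'$ are accurate flats of degrees $m<m'\le N$, then
$$
m'=m+1\quad\mbox{or}\quad m'\ge 2m-2.
$$
Hence at most $2\log_2N+4$ of the degrees $1,\ldots,N$ occur in any chain of accurate flats.
\end{itemize}
\label{graphs}
\end{theorem}

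The part of the conjecture that is true comes from the basis of \cite{AT}. The next statement is a nested form of Theorem 3.11 in \cite{MR}. It shows that the rank, and also the gap between the two dimensions, in Theorem \ref{five} cannot be lowered.

\begin{theorem}
Let $\A$ be an essential MAT-free arrangement. The members $H_1,\ldots,H_c$ of each block $\pi_k$ can be ordered so that $H_1\cap\cdots\cap H_q$ is accurate whenever $|\pi_{k+1}|\le q\le c$. Consequently, for every $1\le j<\ell$, some accurate flat of dimension $j$ lies in an accurate flat of dimension $j+1$. If $\ell\le4$, then $\A$ is flag-accurate.
\label{nested}
\end{theorem}

In this theorem, multiple restriction removes the exponent $k$ by using hyperplanes of level $k$, and nothing makes the flats from distant levels compatible. In a Weyl arrangement there are many other accurate flats to choose from. In our counterexamples we eliminate such choices by attaching new hyperplanes that preserve the conditions of MAT, but lose an exponent when one restricts to a hyperplane of low level. Attaching vertices to a graph in order to forbid contractions is an idea from the examples in \cite{MR} and \cite{MRT}. The new point is that enough contractions can be forbidden without losing MAT-freeness.

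The same construction addresses another question of \cite{MRT}, Remarks 1.3 (ii), namely whether accuracy is determined by the intersection lattice.

\begin{theorem}
Let $\K$ be infinite. Every essential free arrangement over $\K$ is a localization of an accurate one. Moreover, accuracy of essential arrangements over $\K$ depends only on the intersection lattice if and only if freeness does.
\label{comb}
\end{theorem}

The arrangements in Theorems \ref{five} and \ref{graphs} are supersolvable. So they do not decide whether every MAT-free arrangement is inductively or divisionally free, as asked in \cite{CM}.

In \S2 we recall the tools and set up the construction. Theorems \ref{five} and \ref{graphs} are proved in \S3, Theorem \ref{nested} in \S4, and Theorem \ref{comb} in \S5.

\section{Preliminaries}

Our general reference is \cite{OT}. The flats of $\A$ form the \textbf{intersection lattice} $L(\A)$, and $\A$ is \textbf{essential} if $\{0\}$ is a flat. A \textbf{localization} consists of all members of $\A$ containing a given subspace. Localizations of free arrangements are free. The exponents of a free arrangement add up to $|\A|$, and the multiplicity of the exponent $1$ is the number of nonempty irreducible factors. Every $\theta\in D(\A)$ is tangent to every flat $X$, and induces an element $\theta|_X$ of $D(\A^X)$. Extending the field changes neither $L(\A)$, nor freeness, nor the exponents. Condition (2) in Definition \ref{defMAT} is the usual one after passing to an infinite field.

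By \textbf{Saito's criterion}, $\ell$ homogeneous, $S$-independent elements of $D(\A)$ form a basis if their degrees add up to $|\A|$. We need the following two parts of Terao's addition-deletion theorem.

\begin{theorem}[\cite{T}; \cite{OT}, \S4.3]
Let $H\in\A$ and $\A':=\A\setminus\{H\}$.
\begin{itemize}
\item[(1)] If $\A'$ and $\A^H$ are free with exponents $(d_1,\ldots,d_\ell)$ and $(d_1,\ldots,d_{\ell-1})$, then $\A$ is free with exponents $(d_1,\ldots,d_{\ell-1},d_\ell+1)$.
\item[(2)] If $\A$ and $\A'$ are free, then the restriction map $D(\A)\to D(\A^H)$ is surjective.
\end{itemize}
\label{AD}
\end{theorem}

For a MAT-partition, the basis found by Abe and Terao takes the following form. The case $k=1$ is trivial, since then $\A_1$ consists of coordinate hyperplanes.

\begin{theorem}[\cite{AT}, Theorem 1.4 and Corollary 3.2]
Let $\A$ be essential and MAT-free with $\exp(\A)=(d_1,\ldots,d_\ell)_\le$. Let $\pi_k=\{H_1,\ldots,H_c\}$ and $\alpha_j:=\alpha_{H_j}$. Then $D(\A_k)$ has a homogeneous basis
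$$
\theta_1,\ldots,\theta_{\ell-c},\ \alpha_1\eta_1,\ldots,\alpha_c\eta_c
$$
with $\deg\theta_p=d_p<k$, $\eta_j\in\Der S$ and $\deg\eta_j=k-1$.
\label{basis}
\end{theorem}

All our examples are obtained from the following standard operation.

\begin{define}
Let $\B$ be an arrangement in $V$. A nonempty finite set $F\subset V^*$ is a \textbf{fibre} over $\B$ if $\ker(s-s')\in\B$ for all distinct $s,s'\in F$. For fibres $F_1,\ldots,F_r$, which may be repeated, let $\B[F_1,\ldots,F_r]$ be the arrangement in $V\times\K^r$ consisting of the hyperplanes
$$
H\times\K^r\quad(H\in\B),\qquad \{u_j=s\}\quad(1\le j\le r,\ s\in F_j).
$$
Here $u_1,\ldots,u_r$ are the coordinates of $\K^r$. We regard $\B$ as a subset of this arrangement.
\end{define}

This operation preserves supersolvability, by Theorem 4.3 in \cite{BEZ}. For $Y\in L(\B)$, the \emph{set} $F|_Y:=\{s|_Y\mid s\in F\}$ is a fibre over $\B^Y$. It is smaller than $F$ exactly when two members of $F$ agree on $Y$.

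\begin{prop}
Let $\A=\B[F_1,\ldots,F_r]$.

(1)\,\, $\A$ is free if and only if $\B$ is free. In that case $\exp(\A)$ is obtained from $\exp(\B)$ by adjoining $|F_1|,\ldots,|F_r|$.

(2)\,\, The flats of $\A$ are the subspaces
$$
X=\{(p,u)\mid p\in Y,\ u_j=s_j(p)\ \mbox{for}\ j\in J\},
$$
where $Y\in L(\B)$, $J\subset\{1,\ldots,r\}$ and $s_j\in F_j$. For such a flat,
$$
\A^X\simeq\B^Y[\,F_j|_Y : j\notin J\,].
$$
\label{flats}
\end{prop}

\noindent
\textbf{Proof}.
(1)\,\, We may assume $r=1$, because the fibres can be attached one after another. The subset $\B$ is a localization of $\A$, so it is free if $\A$ is. Conversely, let $\B$ be free. In $V\times\K$ it has one more exponent, equal to $0$. Add the hyperplanes $\{u_1=s\}$ one at a time. The projection to $V$ identifies each of the restrictions with $\B$, so Theorem \ref{AD} (1) applies at every step.

(2)\,\, On $\{u_j=s_j\}$, any other hyperplane $\{u_j=s\}$ has the same trace as $\ker(s-s_j)\in\B$. So a flat can be cut out by members of $\B$ and at most one hyperplane from each fibre. For the same reason, the fibres $F_j$ with $j\in J$ contribute nothing new to $\A^X$. Forgetting the coordinates $u_j$ $(j\in J)$ gives the isomorphism. \qed
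\medskip

We call $Y$ the \textbf{base} of $X$, and say that $F_j$ \textbf{survives} on $X$ if $j\notin J$. The base is the projection of $X$ to $V$. If $X\subset X'$, then the base of $X$ lies in that of $X'$, and every fibre surviving on $X$ survives on $X'$.

The next proposition tells us which fibres are compatible with MAT.

\begin{prop}
Let $\B$ have a MAT-partition, and let $F=(s_1,\ldots,s_m)$ be an ordered fibre over $\B$ such that
\begin{equation}
\ker(s_k-s_j)\ \mbox{has level less than}\ k\qquad(1\le j<k\le m).
\label{low}
\end{equation}
Keep the levels on $\B$, and give level $k$ to $\{u=s_k\}$. The result is a MAT-partition of $\B[F]$.
\label{extend}
\end{prop}

\noindent
\textbf{Proof}.
Fix $k$, and let $Y$ be the intersection of the $k$-th block of $\B$, with $Y=V$ if there is no such block. The new $k$-th block has at most one member involving $u$, so it is independent.

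Its intersection $X$ projects onto $Y$. Hence $X$ lies in no member of $\B_{k-1}$. Let $j<k$ and $j\le m$. If $k>m$, then $X=Y\times\K$ is not contained in $\{u=s_j\}$. If $k\le m$, then $X\subset\{u=s_j\}$ would give $Y\subset\ker(s_k-s_j)$, and this hyperplane is in $\B_{k-1}$ by (\ref{low}). So condition (2) holds.

For condition (3), first let $H\in\B$ have level $k$. By (\ref{low}), no two of the forms $s_j$ with $j<k$ agree on $H$. So the hyperplanes $\{u=s_j\}$ with $j<k$ have distinct traces on $H\times\K$, all different from the traces of members of $\B$. Both terms in (3) therefore grow by the same amount. Next let $H=\{u=s_k\}$. The members of $\B_{k-1}$ have distinct traces on $H$. By (\ref{low}), each of the $k-1$ hyperplanes $\{u=s_j\}$ with $j<k$ repeats one of them. So the difference in (3) is $k-1$. \qed

\section{Proof of Theorems \ref{five} and \ref{graphs}}

\noindent
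\textbf{Proof of Theorem \ref{five}}.
Put $(a_1,\ldots,a_5):=(1,-1,0,i,-i)$. The set of these five numbers is stable under multiplication by $\pm i$. Start with the arrangement $\{z=0\}$ in $\K$, and attach the following ordered fibres, with new coordinates $x,y,w,u$ respectively:
\begin{align*}
F_x&=(a_1z,\ a_2z,\ a_3z,\ a_4z,\ a_5z),\\
F_y&=(a_1z,\ a_2z,\ x,\ a_3z,\ a_4z,\ a_5z,\ ix,\ -ix),\\
F_w&=(a_1z,\ a_2z,\ a_3z,\ a_4z,\ a_5z,\ x,\ y),\\
F_u&=(a_1z,\ a_2z,\ x,\ y).
\end{align*}
Let $\P$ be the arrangement of the six lines $z=0$ and $x=a_jz$ in $\K^2$, and let $\B:=\P[F_y]$. Then $\A=\B[F_w,F_u]$.

We check (\ref{low}). The hyperplane $z=0$ has level $1$. This settles $F_x$, and all differences of two multiples of $z$ in the other fibres. Now $x=a_jz$ has level $j$. In $F_y$, the third entry $x$ is preceded by $a_1z,a_2z$, and $a_jz$ is in position $j+1$ for $j\ge3$. The differences involving the last two entries define members of $\P$, whose levels are at most $5$. So $F_y$ satisfies (\ref{low}). It follows that $y=a_1z$, $y=a_2z$, $y=x$ have levels $1,2,3$, and that $y=a_jz$ has level at most $6$ for all $j$. This gives (\ref{low}) for $F_w$ and $F_u$. By Propositions \ref{extend} and \ref{flats}, $\A$ is MAT-free with exponents $(1,4,5,7,8)$.

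Let $H$ be an accurate hyperplane, so that $|\A^H|=1+4+5+7=17$. A hyperplane from $F_w$ or $F_u$ gives $|\A^H|=18$ or $21$. Hence $H\in\B$, and by Proposition \ref{flats}
$$
|\A^H|=|\B^H|+\bigl|F_w|_H\bigr|+\bigl|F_u|_H\bigr|.
$$
We have $|\B^H|=5$ for $H=\{z=0\}$, and $|\B^H|=6$ for all other $H\in\B$. Since $17=6+7+4$, no two members of $F_w$ agree on $H$. The differences of members of $F_w$ define all hyperplanes of $\B$ except $y=\pm ix$. Thus $H=\{y=\varepsilon x\}$ with $\varepsilon=\pm i$, and $\A^H\simeq\P[E_w,E_u]$, where
$$
E_w=\{a_1z,\ldots,a_5z,\ x,\ \varepsilon x\},\qquad E_u=\{z,\ -z,\ x,\ \varepsilon x\}.
$$
The differences of members of $E_u$ are multiples of $z$, $x\pm z$, $x\pm iz$ and $x$, and each of these six forms occurs. So on \emph{every} line of $\P$, two members of $E_u$ agree.

Now let $X\subset H$ be a two-dimensional flat, and let $Y\in L(\P)$ be its base.
\begin{itemize}
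\item If $\dim Y=2$, then no fibre survives and $|\A^X|=6$.
\item If $\dim Y=1$ and $E_u$ survives, then $|\A^X|=1+\bigl|E_u|_Y\bigr|\le4$.
\item If $\dim Y=1$ and $E_w$ survives, then $|\A^X|=1+\bigl|E_w|_Y\bigr|$. This is $4$ for $Y=\{z=0\}$ and $6$ for the other lines.
\item If $\dim Y=0$, then both fibres survive and $|\A^X|=2$.
\end{itemize}
An accurate flat of dimension two has $|\A^X|=1+4=5$. So $H$ contains none.

Finally, let $\K$ be infinite and $\ell>5$. Let $F$ consist of nine distinct multiples of $z$, and put $\C:=\A[F,\ldots,F]$ with $\ell-5$ copies of $F$. Then $\C$ is MAT-free with exponents $(1,4,5,7,8,9,\ldots,9)$, so it is irreducible. Let $X$ be an accurate flat of $\C$ of dimension two or four, with base $Y$. Suppose that a copy of $F$ survives on $X$. Its exponent $\bigl|F|_Y\bigr|$ is $9$ or $1$, so it must be $1$. Then $\A^Y$ does not have the exponent $1$, and hence is empty. This forces $Y=\{0\}$, and then all exponents of $\C^X$ equal $1$, a contradiction. So no copy survives, and $Y$ is an accurate flat of $\A$ with $\dim Y=\dim X$. Bases of nested flats are nested, so the claim for $\C$ follows from that for $\A$. \qed
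\medskip

We turn to graphs. Let $\B(n)$ be the braid arrangement in $\K^n$, with hyperplanes $x_a=x_b$ for $1\le a<b\le n$. Its exponents are $(0,1,\ldots,n-1)$. It is built from the empty arrangement in $\K$ by attaching the fibres $(x_{b-1},\ldots,x_1)$ with new coordinate $x_b$. By Proposition \ref{extend} it has a MAT-partition in which $x_a=x_b$ has level $b-a$.

For an interval $I=\{a,a+1,\ldots,b\}$ in $\{1,\ldots,n\}$, put $F_I:=(x_a,\ldots,x_b)$. This fibre satisfies (\ref{low}). Hence, for any list of intervals,
\begin{equation}
\A=\B(n)[F_{I_1},\ldots,F_{I_r}]
\label{split}
\end{equation}
is MAT-free. It is the arrangement of the graph obtained from the complete graph on $\{1,\ldots,n\}$ by adding, for each $j$, a vertex with neighbourhood $I_j$. By \cite{TT} this graph is strongly chordal.

The base of a flat $X$ of (\ref{split}) is a partition of $\{1,\ldots,n\}$, whose parts we call \textbf{classes}. If there are $c$ classes, then by Proposition \ref{flats} the exponents of $\A^X$ are
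\begin{equation}
0,1,\ldots,c-1,\ \mbox{and, for each surviving $F_I$, the number of classes meeting $I$.}
\label{exps}
\end{equation}

\noindent
\textbf{Proof of Theorem \ref{graphs} (1)}.
Take $n=10$, and use each interval of size $5$, $6$, $7$ or $8$ once. There are $18$ such intervals, so the graph has $28$ vertices.

Suppose that there is a flag of accurate flats, and descend along it from $V$. Each step removes one largest exponent and keeps the others. Each step also either discards one fibre or merges two classes, and only one class is left at the end. Consider a step that starts with $c$ classes.

If it discards a fibre, then the exponent of that fibre is a largest one. By (\ref{exps}) it is at least $c-1$.

If it merges two classes, then the exponent $c-1$ of the base disappears, and every surviving interval that meets both classes has its exponent lowered by one. Suppose that there is such an interval, and let $s$ be the smallest exponent of one. If $s\le c-1$, then the multiplicity of the exponent $s-1$ increases, which is impossible. So $s\ge c$.

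It follows by induction that an interval $I$ survives and meets $|I|$ distinct classes after every step that starts with at least $|I|+2$ classes. The $t$-th merger starts with $11-t$ classes. So for $t=1,2,3,4$, no interval of size $9-t$ contains two elements of one class after the $t$-th merger. Equivalently, distinct elements of a class then differ by at least $9-t$.

For $t=4$ this bound is $5$, so no class has three elements. The first four mergers therefore create four disjoint pairs, with differences at least $8,7,6,5$. These add up to $26$. But the differences of four disjoint pairs in $\{1,\ldots,10\}$ add up to at most
$$
(7+8+9+10)-(1+2+3+4)=24,
$$
a contradiction. \qed
\medskip

\noindent
\textbf{Proof of Theorem \ref{graphs} (2)}.
Put $n:=N!$, and choose positive integers $\mu_N,\ldots,\mu_1$ in this order such that
$$
\mu_s>n(\mu_{s+1}+\cdots+\mu_N).
$$
In (\ref{split}), use each interval of size $s\le N$ exactly $\mu_s$ times. Let $M_s$ be the total number of fibres of size $s$, so that $M_s\le n\mu_s$. The exponent $s$ occurs $M_s+1$ times in $\exp(\A)$.

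Let $X$ be an accurate flat of degree $m\le N$. We claim that
\begin{equation}
\mbox{$X$ has at most $m+1$ classes, each with at most $n/m$ elements.}
\label{classes}
\end{equation}
The first assertion is clear from (\ref{exps}). For the second, suppose that an interval $I$ of size $m$ contains two elements of one class. Neither the $\mu_m$ copies of $F_I$ nor the fibres of size less than $m$ can contribute the exponent $m$ to $\A^X$. So this exponent occurs at most
$$
1+(M_m-\mu_m)+M_{m+1}+\cdots+M_N<M_m+1
$$
times, contrary to the assumption on $X$. Thus a class meets each interval of size $m$ at most once. Since $m$ divides $n$, this proves (\ref{classes}).

Now let $X\subset X'$ be accurate flats of degrees $m$ and $m'=m+t\le N$, with $c$ and $c'$ classes. Suppose that $2\le t\le m-3$. Every class of $X$ is a union of classes of $X'$. Let $e$ be the number of classes of $X$ that are unions of at least two, so that $e\le c'-c\le m'+1-c$. Counting elements by means of (\ref{classes}), we get
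$$
n\le(c-e)\frac{n}{m'}+e\,\frac{n}{m}.
$$
Multiply by $mm'/n$, and use $t\le m$ and $c\le m+1$:
$$
mm'\le cm+et\le cm+(m'+1-c)t\le(m+1)m+t^2.
$$
Hence $m(t-1)\le t^2$. On the other hand, $m(t-1)\ge(t+3)(t-1)>t^2$. This contradiction shows that $t=1$ or $t\ge m-2$, as asserted.

Finally, let $1\le m_1<\cdots<m_r\le N$ be degrees occurring in one chain. Since $m_{j+2}\ge m_j+2$, we obtain $m_{j+2}-2\ge2(m_j-2)$. As $m_3\ge3$, we have $N\ge m_{2j+3}>2^j$ whenever $2j+3\le r$. Therefore $r\le2\log_2N+4$. \qed

\section{Multiple restrictions of MAT-free arrangements}

The following lemma is the mechanism behind the multiple restriction theorems in \S4 of \cite{AT}. We include the short proof.

\begin{lemma}
Let $\varphi_1,\ldots,\varphi_\ell$ be a homogeneous basis for $D(\A)$, and let $H_1,\ldots,H_q\in\A$ be linearly independent. Assume that $\varphi_j\in\alpha_{H_j}\Der S$ for $j\le q$. Then $\varphi_{q+1}|_X,\ldots,\varphi_\ell|_X$ form a basis for $D(\A^X)$, where $X:=H_1\cap\cdots\cap H_q$.
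\label{erase}
\end{lemma}

\noindent
\textbf{Proof}.
The derivation $\varphi_1/\alpha_{H_1}$ belongs to $D(\A\setminus\{H_1\})$. By Saito's criterion it forms a basis for this module together with $\varphi_2,\ldots,\varphi_\ell$. So $D(\A)\to D(\A^{H_1})$ is surjective by Theorem \ref{AD} (2). This map kills $\varphi_1$. Hence the images of $\varphi_2,\ldots,\varphi_\ell$ generate a module of rank $\ell-1$, and form a basis for it. They satisfy the assumption for the hyperplanes $H_j\cap H_1$ $(2\le j\le q)$ of $\A^{H_1}$, and we conclude by induction on $q$. \qed
\medskip

\noindent
\textbf{Proof of Theorem \ref{nested}}.
We may assume that $\K$ is infinite. Let $\exp(\A)=(d_1,\ldots,d_\ell)_\le$, $c:=|\pi_k|$ and $c':=|\pi_{k+1}|$, where $c'=0$ if $\pi_k$ is the last block. Take the basis for $D(\A_k)$ from Theorem \ref{basis}.

By Theorem \ref{MAT}, $\A$ and $\A_k$ have the same exponents below $k$, and the exponent $k$ has multiplicity $c-c'$ in $\A$ and $c$ in $\A_k$. So the submodule $D(\A)$ of $D(\A_k)$ is everything in degrees less than $k$, and has codimension $c'$ in degree $k$. Hence $\theta_1,\ldots,\theta_{\ell-c}\in D(\A)$, and
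$$
W:=D(\A)\cap\langle\alpha_1\eta_1,\ldots,\alpha_c\eta_c\rangle_\K
$$
has dimension $c-c'$. By Gaussian elimination we can order $\pi_k$ so that $W$ has a basis
$$
\xi_j=\alpha_j\eta_j+\sum_{p\le c'}\lambda_{jp}\,\alpha_p\eta_p\qquad(c'<j\le c,\ \lambda_{jp}\in\K).
$$

Let $c'\le q\le c$ and $X:=H_1\cap\cdots\cap H_q$. Then $\xi_j|_X=(\alpha_j\eta_j)|_X$. By Lemma \ref{erase}, the derivations
$$
\theta_1|_X,\ldots,\theta_{\ell-c}|_X,\ \xi_{q+1}|_X,\ldots,\xi_c|_X
$$
form a basis for $D(\A_k^X)$. They come from $D(\A)$, so they lie in the submodule $D(\A^X)$. Thus the two modules are equal. The degrees of this basis are $d_1,\ldots,d_{\ell-q}$, so $X$ is accurate.

Given $1\le j<\ell$, apply this with $k=d_{j+1}$. Then $c'\le\ell-j-1$ and $\ell-j\le c$. The values $q=\ell-j$ and $q=\ell-j-1$ give nested accurate flats of dimensions $j$ and $j+1$. Since $V$ and all one-dimensional flats are accurate, the case $j=2$ yields a flag when $\ell=4$, and the cases $\ell\le3$ are immediate. \qed

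\section{Combinatorial accuracy}

Flag-accuracy is determined by the intersection lattice, because the division theorem of \cite{A} recovers freeness along the flag; see \cite{MRT}. In \S3 the shrinking of a fibre was used to destroy accurate flats. We now use it to create them, and so show that accuracy has no such advantage over freeness.
\medskip

\noindent
\textbf{Proof of Theorem \ref{comb}}.
Let $\A$ be essential and free with $\exp(\A)=(1,d_2,\ldots,d_\ell)_\le$. Fix $H_0=\ker\alpha\in\A$, an integer $M>d_\ell$, and a new coordinate $v$. For $2\le j\le\ell$, choose a set $F_j$ of $M$ forms $a\alpha+bv$ in which the coefficient $a$ takes exactly $d_j$ values. Choose a finite set $C\subset\K$ with $0\in C$ and $|C|>M$ such that
\begin{itemize}
\item every nonzero difference of two members of one $F_j$ is a multiple of $\alpha$ or of $v-c\alpha$ for some $c\in C$, and
\item for some $c_0\in C$, no such difference is a multiple of $v-c_0\alpha$.
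\end{itemize}
Let $\B:=\A[\{c\alpha\mid c\in C\}]$, with new coordinate $v$. The $F_j$ are fibres over $\B$. Put
$$
\widehat\A:=\B[F_2,\ldots,F_\ell].
$$
It has $\A$ as a localization. By Proposition \ref{flats} it is free with exponents
$$
(1,d_2,\ldots,d_\ell,\ \underbrace{M,\ldots,M}_{\ell-1},\ |C|)_\le.
$$

We show that $\widehat\A$ is accurate. On the base $\{v=c_0\alpha\}$, the arrangement $\B$ restricts to a copy of $\A$ and no fibre shrinks. Letting any number of the fibres survive gives accurate flats of dimensions $\ell,\ldots,2\ell-1$. Next, since $\A$ is essential, it has a one-dimensional flat $Z\not\subset H_0$. On the base $Y:=Z\times\{0\}$ we have $\exp(\B^Y)=(1)$ and $\bigl|F_j|_Y\bigr|=d_j$. Letting exactly $F_2,\ldots,F_j$ survive gives an accurate flat of dimension $j$, for each $1\le j\le\ell$. This proves the first assertion.

Assume that accuracy depends only on the lattice, and let $\A'$ be essential with $L(\A')\simeq L(\A)$. Construct $\widehat{\A'}$ from the hyperplane corresponding to $H_0$, using the same coefficients as above. The forms defining $\widehat\A$ are those of $\A$ together with a fixed set of forms in $\alpha,v,u_2,\ldots,u_\ell$, and the spans of the two sets meet in $\K\alpha$. So the rank of a subset of $\widehat\A$ is the sum of the ranks of its two parts, minus one if both parts span $\alpha$. The same holds for $\widehat{\A'}$, and hence $L(\widehat{\A'})\simeq L(\widehat\A)$. Therefore $\widehat{\A'}$ is accurate, in particular free, and so is free its localization $\A'$.

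Conversely, assume that freeness depends only on the lattice. The lattice of a restriction is an interval of $L(\A)$, and the exponents of a free arrangement are the roots of its characteristic polynomial (\cite{OT}, Theorem 4.137). So a lattice isomorphism carries accurate flats to accurate flats. \qed
\medskip

In a recent preprint, Tsujie \cite{Ts} gives two arrangements over $\F_{121}$ with isomorphic intersection lattices, of which exactly one is free. Granting that result, which is used nowhere else in this article, we obtain the following.

\begin{cor}
Over every infinite field containing $\F_{121}$, accuracy is not determined by the intersection lattice.
\end{cor}

\noindent
\textbf{Proof}. Extend scalars in the example of \cite{Ts}, and apply Theorem \ref{comb}. \qed

\end{document}
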